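\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Sharp Sobolev inequalities via a Neumann problem]
{Sharp Sobolev inequalities on minimal immersions\\
via a linear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

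\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhu that Euclidean
minimal immersions of dimension $n$ and any codimension satisfy the
$L^p$-Sobolev inequality with the Aubin--Talenti constant when
$2\leq p<n$. We apply the Alexandrov--Bakelman--Pucci method to a
linear Neumann problem, chosen so that the gradient of its solution
cancels pointwise against the marginal of one explicit kernel.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and $1<p<n$, and put $q=p/(p-1)$ and $p^*=np/(n-p)$.
Aubin~\cite{Aubin} and Talenti~\cite{Talenti} showed that the least
constant $C$ for which
\[
 \|f\|_{L^{p^*}(\R^n)}\leq C\|\nabla f\|_{L^p(\R^n)},
 \qquad f\in C_c^\infty(\R^n),
\]
is
\begin{equation}\label{AT}
 \AT(n,p)=\pi^{-1/2}n^{-1/p}
 \left(\frac{p-1}{n-p}\right)^{1/q}
 \left[\frac{\Gamma(n/2+1)\Gamma(n)}
 {\Gamma(n/p)\Gamma(n/q+1)}\right]^{1/n}.
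\end{equation}
This paper concerns the same inequality on an $n$-dimensional minimal
submanifold of $\R^{n+m}$.

With a nonsharp constant, the inequality on minimal submanifolds
follows from the work of Allard~\cite{Allard} and Michael and
Simon~\cite{MichaelSimon}. Brendle~\cite{BrendleIso} obtained the sharp
$L^1$ inequality for $m\leq2$. He did so by extending to submanifolds
Cabr\'e's proof of the isoperimetric inequality~\cite{Cabre}, which
applies the Alexandrov--Bakelman--Pucci (ABP) method to a Neumann
problem. Han and Xu~\cite{HanXu} later reached $m\leq4$. In these
codimensions, rearrangement gives the constant $\AT(n,p)$ for all
$1<p<n$.

In arbitrary codimension, Brendle~\cite{BrendleLog} proved the sharp
logarithmic Sobolev inequality, and Case and
Mengesha~\cite{CaseMengesha} proved a sharp $L^2$-Sobolev inequality
with a mean curvature term. For $p\geq2$, Balogh, Krist\'aly and
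Mester~\cite{BKM} adapted the optimal transport method of
Cordero-Erausquin, Nazaret and Villani~\cite{CNV} to minimal
submanifolds. Their constant is independent of $m$ but larger than
$\AT(n,p)$. Xu and Zhu~\cite[Theorem~1.1]{XuZhu} removed this loss and
obtained the following result.

\begin{theorem}[Xu--Zhu]\label{Sob}
Let $X:(\Sigma,g)\to\R^{n+m}$ be a minimal isometric immersion of an
$n$-dimensional manifold without boundary, where $n\geq3$ and $m\geq1$.
If $2\leq p<n$, then
\begin{equation}\label{SobI}
 \|f\|_{L^{p^*}(\Sigma)}\leq\AT(n,p)\|\nabla f\|_{L^p(\Sigma)},
 \qquad f\in C_c^\infty(\Sigma).
\end{equation}
On no such $\Sigma$ can $\AT(n,p)$ be replaced by a smaller constant,
and the inequality is strict unless $f\equiv0$.
\end{theorem}

The statement in~\cite{XuZhu} assumes that $\Sigma$ is complete, which
will not be needed. The proof there uses optimal transport from an
embedded submanifold to the ambient space. The transport potential is
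only semiconvex, and it satisfies an integral Monge--Amp\`ere identity.
The main difficulty is to control the $q$-th moment of its gradient.
To this end, Xu and Zhu build two kernels from Bernstein's theorem and
compare them on each normal fibre, keeping track of the deficits in
the fibre and Jacobian estimates. Immersions are then approximated by
embeddings that need not be minimal. Lee~\cite{Lee} has since used the
same comparison for a Moser--Trudinger--Onofri inequality.

Our purpose is to give a simpler proof of Theorem~\ref{Sob}. Set
$\kappa=(n-p)/(p-1)$. For a positive function $f$ on a compact domain
in $\Sigma$, write $P=f^{p^*}$ and $E=\kappa^{-p}|\nabla f|^p$. We solve
the linear equation
\[
 \Div\bigl(P^{1-1/n}\nabla u\bigr)=nP-\kappa E
\]
with constant Neumann data. The inequalities of H\"older and Young,
used at a single point, give
\begin{equation}\label{Idea}
 \left(\frac{\Delta u}{n}\right)_+^n(1+|\nabla u|^q)^{1-n}\leq P+E,
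\end{equation}
where $a_+=\max\{a,0\}$. As the Neumann constant tends to infinity, the
ABP method bounds the integral of the left side from below by
$\int_{\R^n}(1+|z|^q)^{1-n}\dd z-o(1)$. This Euclidean integral is the
value of $\int(P+E)$ for the Aubin--Talenti extremal, and \eqref{SobI}
follows. Since $u$ does not appear on the right of \eqref{Idea}, there
is no moment to estimate and no deficit to retain. Moreover, $u$ is of
class $C^2$, and the argument applies directly to immersions. Beyond
calculus, we use only the area formula and the solvability of the
linear Neumann problem.

Several ingredients come from earlier work. The ABP map on the normal
bundle and the use of a weighted Neumann problem are
Brendle's~\cite{BrendleIso}; in~\cite{BrendleLog} he integrates a
Gaussian over the normal fibres. The weight $P^{1-1/n}$ is the one used
in~\cite{CNV}. Our kernel is a constant multiple of the second kernel
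of~\cite{XuZhu}, although we construct it by differentiation. The
arguments for optimality and strictness are variants of those
in~\cite[Section~3.3]{XuZhu}. What is new is the choice of the
equation, together with the estimate \eqref{Idea}.

Section~\ref{ABP} contains the ABP estimate, the kernel, and the scalar
inequality behind \eqref{Idea}. They are combined in
Section~\ref{Proof} to prove Theorem~\ref{Sob}.

\section{The ABP method and normal-fibre integrals}\label{ABP}

\subsection{The ABP estimate on minimal immersions}

Let $X:(\Sigma,g)\to\R^N$ be a minimal isometric immersion of
dimension $n<N$. We regard $T_x\Sigma$ as a subspace of $\R^N$ through
$\mathrm dX$, and write $T_x^\perp\Sigma$ for its orthogonal complement.
The operators $\nabla$, $D^2$, $\Div$ and $\Delta$ are those of $g$.
Minimality means that the second fundamental form $\II$ has trace zero.
By a \emph{compact domain} we mean a compact connected $n$-dimensional
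submanifold $\Omega\subset\Sigma$ with smooth boundary, and $\nu$
denotes its outward unit conormal. The boundary is nonempty, since
otherwise the harmonic map $X$ would be constant on $\Omega$.
Let $B_L^N=\{y\in\R^N:|y|<L\}$.

The next proposition is Brendle's
argument~\cite[Section~2]{BrendleIso}, stated for a general weight.

\begin{proposition}\label{ABPProp}
Let $\Omega\subset\Sigma$ be a compact domain, and let
$u\in C^2(\Omega)$ satisfy $\partial_\nu u=L$ on $\partial\Omega$ for a
constant $L>0$. For every Borel function $K:\R^N\to[0,\infty)$,
\begin{equation}\label{ABPI}
 \int_{B_L^N}K(y)\dd y
 \leq\int_\Omega\left(\frac{\Delta u(x)}{n}\right)_+^n
 \int_{T_x^\perp\Sigma}K(\nabla u(x)+v)\dd v\dd\vol_\Sigma(x).
\end{equation}
\end{proposition}

\begin{proof}
For $x$ in the interior of $\Omega$ and $v\in T_x^\perp\Sigma$, put
\[
 \Phi(x,v)=\nabla u(x)+v,\qquad
 Q_{x,v}=D^2u(x)-\langle\II(x),v\rangle,
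\]
and let $A=\{(x,v):Q_{x,v}\geq0\}$.

We first check that $B_L^N\subset\Phi(A)$. If $|y|<L$, the function
$u-\langle X,y\rangle$ has outward derivative
$L-\langle\nu,y\rangle>0$ on $\partial\Omega$. Its minimum over $\Omega$
is therefore attained at an interior point $x$. The vanishing of its
gradient at $x$ says that $v=y-\nabla u(x)$ is normal. Its Hessian at
$x$ is then $Q_{x,v}$, so $(x,v)\in A$ and $\Phi(x,v)=y$.

To compute the Jacobian of the $C^1$ map $\Phi$, take local orthonormal
frames $(e_i)$ and $(\xi_a)$ of the tangent and normal bundles, and
write $v=\sum_a t_a\xi_a(x)$. In the variables $(x,t)$,
\[
 \langle\partial_{e_i}\Phi,e_j\rangle=Q_{x,v}(e_i,e_j),\qquad
 \partial_{t_a}\Phi=\xi_a.
\]
Thus $\mathrm d\Phi$ is block triangular, and its Jacobian with respect
to $\dd v\dd\vol_\Sigma$ is $|\det Q_{x,v}|$. The area
formula~\cite[Theorem~3.2.5]{Federer} gives
\[
 \int_A K(\Phi(x,v))\det Q_{x,v}\dd v\dd\vol_\Sigma(x)
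 =\int_{\R^N}K(y)\,\#\bigl(A\cap\Phi^{-1}(y)\bigr)\dd y
 \geq\int_{B_L^N}K(y)\dd y.
\]
By minimality, $\tr Q_{x,v}=\Delta u(x)$. Hence
$\det Q_{x,v}\leq(\Delta u(x)/n)_+^n$ on $A$, by the
arithmetic--geometric mean inequality, and \eqref{ABPI} follows.
\end{proof}

\subsection{A kernel with prescribed marginals}

In even codimension, it is classical that a radial function is
recovered from its marginal by differentiation. The only issue is the
sign of the result.

\begin{lemma}\label{Ker}
Let $2\leq p<n$ and $N=n+2k$, where $k\geq1$ is an integer. There is a
Borel function $K:\R^N\to[0,\infty)$ such that
\begin{equation}\label{Marg}
 \int_{V^\perp}K(z+v)\dd v=(1+|z|^q)^{1-n}
\end{equation}
whenever $V\subset\R^N$ is an $n$-dimensional subspace and $z\in V$.
\end{lemma}

\begin{proof}
Put $\alpha=q/2\leq1$, and for $j\geq0$ and $s>0$ let
\[
 \varphi_j(s)=\left(-\frac1\pi\frac{\mathrm d}{\mathrm ds}\right)^j
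 (1+s^\alpha)^{1-n}.
\]
The finite nonnegative combinations of the functions
$s^{-a}(1+s^\alpha)^{-b}$, with $a\geq0$ and $b>0$, form a class that is
stable under $-\mathrm d/\mathrm ds$, because
\[
 -\frac{\mathrm d}{\mathrm ds}\bigl[s^{-a}(1+s^\alpha)^{-b}\bigr]
 =a\,s^{-(a+1)}(1+s^\alpha)^{-b}
 +\alpha b\,s^{-(a+1-\alpha)}(1+s^\alpha)^{-(b+1)}.
\]
So each $\varphi_j$ is nonnegative and tends to zero at infinity. In
polar coordinates,
\[
 \int_{\R^2}\varphi_{j+1}(s+|v|^2)\dd v
 =\pi\int_s^\infty\varphi_{j+1}(\sigma)\dd\sigma=\varphi_j(s),
 \qquad s>0.
\]
For $j=0$ this also holds at $s=0$, with $\varphi_0(0)=1$. Define
$K(y)=\varphi_k(|y|^2)$ for $y\neq0$, and $K(0)=0$. Split $V^\perp$ into
$k$ orthogonal planes and integrate over one plane at a time. Since
$|z+v|^2=|z|^2+|v|^2$, the result is $\varphi_0(|z|^2)$, as required.
\end{proof}

\subsection{A scalar inequality}

For $1<p<n$, the exponents
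\[
 \kappa=\frac{n-p}{p-1},\qquad \beta=\frac{p(n-1)}{n-p}
\]
are positive and satisfy
\begin{equation}\label{Exp}
 n+\kappa=q(n-1)=\beta\kappa,\qquad
 \beta=p^*\Bigl(1-\frac1n\Bigr)=1+\frac{p^*}{q}.
\end{equation}

\begin{lemma}\label{Sc}
For all real numbers $P,E,t\geq0$,
\[
 nP-\kappa E+(n+\kappa)E^{1/p}P^{1/q}\,t
 \leq n(P+E)^{1/n}\bigl(P(1+t^q)\bigr)^{1-1/n}.
\]
\end{lemma}

\begin{proof}
Let $S=P+E$ and $T=P+Pt^q$. H\"older's inequality in $\R^2$ gives
\[
 P+E^{1/p}P^{1/q}\,t\leq S^{1/p}T^{1/q}.
\]
Since $1/q=(n-1)/(n+\kappa)$, Young's inequality gives
\[
 S^{1/p}T^{1/q}
 =S^{\frac{\kappa}{n+\kappa}}
  \bigl(S^{1/n}T^{1-1/n}\bigr)^{\frac{n}{n+\kappa}}
 \leq\frac{\kappa S+nS^{1/n}T^{1-1/n}}{n+\kappa}.
\]
Combine the two, multiply by $n+\kappa$, and subtract $\kappa S$.
\end{proof}

\section{Proof of the sharp inequality}\label{Proof}

\subsection{The Euclidean extremal}

The function $U(z)=(1+|z|^q)^{-(n-p)/p}$ on $\R^n$ satisfies
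\[
 U^{p^*}=(1+|z|^q)^{-n},\qquad
 \kappa^{-p}|\nabla U|^p=|z|^q(1+|z|^q)^{-n}.
\]
Let $\omega_n=\pi^{n/2}/\Gamma(n/2+1)$ be the volume of the unit ball.
In polar coordinates, the integrals of these two functions are
$n\omega_n/q$ times the beta integrals $\mathrm B(n/q,n/p)$ and
$\mathrm B(n/q+1,n/p-1)$. Hence
\begin{equation}\label{UInt}
 c:=\int_{\R^n}U^{p^*}\dd z
 =\omega_n\frac{\Gamma(n/q+1)\Gamma(n/p)}{\Gamma(n)},\qquad
 \int_{\R^n}\kappa^{-p}|\nabla U|^p\dd z=\frac{nc}{\kappa}.
\end{equation}
Comparison with \eqref{AT} shows that
\begin{equation}\label{UQuot}
 \frac{\|U\|_{L^{p^*}(\R^n)}}{\|\nabla U\|_{L^p(\R^n)}}
 =n^{-1/p}\kappa^{-1/q}c^{-1/n}=\AT(n,p).
\end{equation}
By \eqref{Marg} and \eqref{UInt}, the kernel of Lemma~\ref{Ker} has
total mass
\begin{equation}\label{Mass}
 \int_{\R^N}K\dd y=\int_{\R^n}(1+|z|^q)^{1-n}\dd z
 =c+\frac{nc}{\kappa}.
\end{equation}

\subsection{The Neumann problem}

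We use the following standard fact. Let $\Omega$ be a compact domain,
let $\rho>0$ be smooth and $h$ Lipschitz on $\Omega$, and let $L\in\R$.
If $\int_\Omega h=L\int_{\partial\Omega}\rho$, then the problem
\begin{equation}\label{Lin}
 \Div(\rho\nabla u)=h\quad\text{in }\Omega,\qquad
 \partial_\nu u=L\quad\text{on }\partial\Omega
\end{equation}
has a solution that is $C^2$ up to the boundary. Indeed, the
Lax--Milgram theorem gives a weak solution, which lies in
$C^{2,\gamma}(\Omega)$ for $0<\gamma<1$ by Schauder theory;
see~\cite[Section~6.7]{GT}, and~\cite[Section~2]{BrendleIso} for the
same use of this fact.

\begin{proof}[Proof of the inequality \eqref{SobI}]
We may assume that $\Sigma$ is connected, because $p\leq p^*$ makes
$\|f\|_{L^{p^*}}^p$ subadditive over the components. After adding a zero
coordinate to $X$ if necessary, we may also assume that $m$ is even.
Let $N=n+m$, and let $K$ be the kernel of Lemma~\ref{Ker}.

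Suppose that $f\in C_c^\infty(\Sigma)$ violates \eqref{SobI}. Normalize
$f$ so that $\int_\Sigma|f|^{p^*}\dd\vol_\Sigma=c$, and put
$E=\kappa^{-p}|\nabla f|^p$, a Lipschitz function. By \eqref{UQuot} we
have $\|\nabla f\|_{L^p(\Sigma)}<\|\nabla U\|_{L^p(\R^n)}$, that is,
\[
 \delta:=\frac{nc}{\kappa}-\int_\Sigma E\dd\vol_\Sigma>0.
\]
Fix a compact domain $\Omega$ whose interior contains $\supp f$, for
instance a component of a large regular sublevel set of a smooth
exhaustion function. For $\eps>0$, set
\[
 f_\eps=\sqrt{f^2+\eps^2},\qquad P_\eps=f_\eps^{p^*},\qquad
 L_\eps=\frac{1}{\eps^\beta|\partial\Omega|}
 \int_\Omega(nP_\eps-\kappa E)\dd\vol_\Sigma.
\]
Since $P_\eps\geq|f|^{p^*}$, the last integral is at least
$\kappa\delta$. Thus $L_\eps>0$, and $L_\eps\to\infty$ as
$\eps\downarrow0$. As $f_\eps=\eps$ on $\partial\Omega$, the definition
of $L_\eps$ is the compatibility condition for the following case of
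\eqref{Lin}:
\begin{equation}\label{Neu}
 \Div\bigl(f_\eps^\beta\nabla u\bigr)=nP_\eps-\kappa E
 \quad\text{in }\Omega,\qquad
 \partial_\nu u=L_\eps\quad\text{on }\partial\Omega.
\end{equation}
Let $u\in C^2(\Omega)$ be a solution. From \eqref{Exp} and
$|\nabla f_\eps|\leq|\nabla f|=\kappa E^{1/p}$ we get
\[
 f_\eps^\beta=P_\eps^{1-1/n},\qquad
 |\nabla(f_\eps^\beta)|=\beta P_\eps^{1/q}|\nabla f_\eps|
 \leq(n+\kappa)E^{1/p}P_\eps^{1/q}.
\]
Expanding the divergence in \eqref{Neu} and applying Lemma~\ref{Sc}
with $t=|\nabla u|$, we find
\begin{align*}
 P_\eps^{1-1/n}\Delta u
 &\leq nP_\eps-\kappa E+(n+\kappa)E^{1/p}P_\eps^{1/q}|\nabla u|\\
 &\leq n(P_\eps+E)^{1/n}P_\eps^{1-1/n}(1+|\nabla u|^q)^{1-1/n}.
\end{align*}
Since $P_\eps>0$, this gives
\begin{equation}\label{Point}
 \left(\frac{\Delta u}{n}\right)_+^n(1+|\nabla u|^q)^{1-n}
 \leq P_\eps+E\quad\text{in }\Omega.
\end{equation}
By \eqref{Marg} with $V=T_x\Sigma$ and $z=\nabla u(x)$, the left side
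of \eqref{Point} is the integrand over $\Omega$ in \eqref{ABPI}.
Proposition~\ref{ABPProp} therefore yields
\[
 \int_{B_{L_\eps}^N}K\dd y\leq\int_\Omega(P_\eps+E)\dd\vol_\Sigma.
\]
The function $u$ no longer appears. Let $\eps\downarrow0$. Then
$L_\eps\to\infty$ and $P_\eps\to|f|^{p^*}$ uniformly on $\Omega$, so
\eqref{Mass} gives
\[
 c+\frac{nc}{\kappa}\leq c+\int_\Sigma E\dd\vol_\Sigma
 =c+\frac{nc}{\kappa}-\delta.
\]
This contradicts $\delta>0$.
\end{proof}

\begin{remark}
The equation in \eqref{Neu} is modelled on the identity
\[
 \Div(U^\beta z)=nU^{p^*}-\kappa^{1-p}|\nabla U|^p
 \quad\text{on }\R^n.
\]
For $f=U$ and $\eps=0$ it is thus solved by $u=|z|^2/2$, and
\eqref{Point} is then an equality.
\end{remark}

\begin{remark}
The assumption $p\geq2$ enters only through the sign of $\varphi_k$ in
Lemma~\ref{Ker}. As $\varphi_1\geq0$ for every $p>1$, the same proof
recovers \eqref{SobI} for all $1<p<n$ when $m\leq2$, including the case
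$\Sigma=\R^n$, without rearrangement. For $p<2$ the function $\varphi_2$
is negative near zero, as noted in~\cite[Remark~2.3]{XuZhu}, so the
argument does not extend to $m\geq3$ in that range.
\end{remark}

\subsection{Optimality and strictness}

If $\|f\|_{L^{p^*}(\Sigma)}\leq C\|\nabla f\|_{L^p(\Sigma)}$ holds on
$C_c^\infty(\Sigma)$, then by mollification in charts it holds for all
compactly supported Lipschitz functions. We use this in both parts of
the following proof.

\begin{proof}[End of the proof of Theorem~\ref{Sob}]
Suppose that \eqref{SobI} holds on $\Sigma$ with $C$ in place of
$\AT(n,p)$. For $0<\tau<1$, the function $U_\tau=(U-\tau)_+$ is
Lipschitz and has compact support. In normal coordinates $y$ about a
point of $\Sigma$, test the inequality with $U_\tau(y/r)$ for small
$r>0$. After the substitution $y=rz$, both sides carry the factor
$r^{n/p^*}=r^{n/p-1}$, and $g_{ij}(rz)\to\delta_{ij}$ uniformly on
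$\supp U_\tau$ as $r\downarrow0$. Hence
\[
 \|U_\tau\|_{L^{p^*}(\R^n)}\leq C\|\nabla U_\tau\|_{L^p(\R^n)}
 \leq C\|\nabla U\|_{L^p(\R^n)}.
\]
Letting $\tau\downarrow0$ and using \eqref{UQuot}, we get
$C\geq\AT(n,p)$.

Finally, suppose that equality holds in \eqref{SobI} for some nonzero
$f\in C_c^\infty(\Sigma)$, so that both sides are positive. Take
$0\leq\eta\in C_c^\infty(\Sigma)$ with $\eta=1$ near $\supp f$, and let
$F_t=|f|+t\eta$ for $t>0$. By convexity, and because $f$ and
$\nabla\eta$ have disjoint supports,
\begin{align*}
 \int_\Sigma F_t^{p^*}\dd\vol_\Sigma
 &\geq\int_\Sigma|f|^{p^*}\dd\vol_\Sigma
 +p^*t\int_\Sigma|f|^{p^*-1}\dd\vol_\Sigma,\\
 \int_\Sigma|\nabla F_t|^p\dd\vol_\Sigma
 &=\int_\Sigma|\nabla f|^p\dd\vol_\Sigma
 +t^p\int_\Sigma|\nabla\eta|^p\dd\vol_\Sigma.
\end{align*}
For small $t$, replacing $f$ by $F_t$ therefore raises the left side of
\eqref{SobI} by at least a positive multiple of $t$, and the right side
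by $O(t^p)$. Since $p>1$, the function $F_t$ violates \eqref{SobI} when
$t$ is small enough, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard}
W. K. Allard,
\emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{Aubin}
T. Aubin,
\emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev},
J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BKM}
Z. M. Balogh, A. Krist\'aly and \'A. Mester,
\emph{$L^p$-Sobolev inequalities on minimal submanifolds},
J. Lond. Math. Soc. (2) \textbf{113} (2026), no.~4, e70521.

\bibitem{BrendleIso}
S. Brendle,
\emph{The isoperimetric inequality for a minimal submanifold in
Euclidean space},
J. Amer. Math. Soc. \textbf{34} (2021), 595--603.

\bibitem{BrendleLog}
S. Brendle,
\emph{The logarithmic Sobolev inequality for a submanifold in
Euclidean space},
Comm. Pure Appl. Math. \textbf{75} (2022), 449--454.

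\bibitem{Cabre}
X. Cabr\'e,
\emph{Elliptic PDE's in probability and geometry: symmetry and
regularity of solutions},
Discrete Contin. Dyn. Syst. \textbf{20} (2008), no.~3, 425--457.

\bibitem{CaseMengesha}
J. S. Case and D. Mengesha,
\emph{The sharp $L^2$-Michael--Simon inequality},
preprint (2026), arXiv:2610.12309.

\bibitem{CNV}
D. Cordero-Erausquin, B. Nazaret and C. Villani,
\emph{A mass-transportation approach to sharp Sobolev and
Gagliardo--Nirenberg inequalities},
Adv. Math. \textbf{182} (2004), no.~2, 307--332.

\bibitem{Federer}
H. Federer,
\emph{Geometric Measure Theory},
Grundlehren der mathematischen Wissenschaften, vol.~153,
Springer, New York, 1969.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HanXu}
B.-X. Han and Z.-F. Xu,
\emph{Optimal transport and the ABP method in higher codimension},
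preprint (2026), arXiv:2608.27248.

\bibitem{Lee}
P.-H. Lee,
\emph{Proof of a Moser--Trudinger--Onofri inequality for submanifolds
using optimal transport},
preprint, arXiv:2612.41813.

\bibitem{MichaelSimon}
J. H. Michael and L. M. Simon,
\emph{Sobolev and mean-value inequalities on generalized submanifolds
of $\R^n$},
Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Talenti}
G. Talenti,
\emph{Best constant in Sobolev inequality},
Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\bibitem{XuZhu}
Z.-F. Xu and Z.-N. Zhu,
\emph{Sharp Sobolev inequalities on minimal immersions via optimal
transport},
preprint (2026), arXiv:2610.13052.

\end{thebibliography}
\end{document}
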